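\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\OM}{\Omega\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Flat coordinates on Teichm\"uller curves and Weierstrass exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Yu and Zuo on the Harder--Narasimhan filtration of the Hodge bundle over Teichm\"uller curves in hyperelliptic loci and low-genus nonvarying strata. In every case, $g$ Laurent coefficients in flat coordinates identify the Hodge bundle with a direct sum of line bundles. The residue theorem treats smooth and singular fibers together.
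\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In some strata of Abelian differentials, all Teichm\"uller curves have the same sum of Lyapunov exponents. Chen and M\"oller \cite{CM12} proved this for many strata of low genus, and Eskin, Kontsevich and Zorich \cite{EKZ} proved the analogous statement for hyperelliptic loci. Yu and Zuo \cite{YZ} recovered both results, and settled three more strata, by finding the Harder--Narasimhan filtration of the Hodge bundle. According to a recent preprint of Chen \cite{Ch}, there are no further nonvarying strata.

This paper gives a simpler proof of the three main theorems of \cite{YZ}. Let $f:S\to C$ be the family of genus $g\geq2$ curves over a compactified Teichm\"uller curve, and let $\cL\subset f_*\omega_{S/C}$ be spanned by the generating differential $\omega$. The \emph{Weierstrass exponents} $w_1\geq\dots\geq w_g$ are the Harder--Narasimhan slopes of $f_*\omega_{S/C}$, counted with multiplicity and divided by $\deg\cL$.

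\begin{Theorem}[Section \ref{sec:hyp}]\label{A}
Suppose that $C$ lies in the hyperelliptic locus covering the genus zero stratum $\mathcal Q(d_1,\dots,d_n)$. Then $f_*\omega_{S/C}$ is a direct sum of line bundles, and the Weierstrass exponents, with multiplicity, are
$$1\qquad\text{and}\qquad 1-\frac{2l}{d_j+2}\quad(1\leq j\leq n,\ 0<2l\leq d_j+1).$$
\end{Theorem}

\begin{Theorem}[Section \ref{sec:one}]\label{B}
Suppose that $C$ lies in one of the following components. Then on every fiber, smooth or not, the Weierstrass gaps at the zero of $\omega$ are
$$\begin{array}{ll}
1,3,5,\dots,2g-1&\text{in }\OM_g^{hyp}(2g-2),\\[2pt]
1,\dots,g-2,\ g-1,\ 2g-1&\text{in }\OM_g^{odd}(2g-2),\ g\leq5,\\[2pt]
1,\dots,g-2,\ g,\ 2g-1&\text{in }\OM_g^{even}(2g-2),\ g\leq5.
\end{array}$$
The bundle $f_*\omega_{S/C}$ is a direct sum of line bundles, and the Weierstrass exponents are the gaps divided by $2g-1$.
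\end{Theorem}

\begin{Theorem}[Sections \ref{sec:g3}--\ref{sec:g5}]\label{C}
Suppose that $C$ lies in one of the eleven components in Table \ref{tab}. Then $f_*\omega_{S/C}$ is a direct sum of line bundles, and the Weierstrass exponents are those in the table.
\end{Theorem}

The proof in \cite{YZ} builds the filtration step by step from long exact sequences of direct images. It controls singular fibers through Clifford's theorem for stable curves, an analysis of their components, and the disjointness from Brill--Noether divisors proved in \cite{CM12}. A detailed account for three of the strata is in the appendix of \cite{CM14}. The closest later work is by Chen and Yu \cite{CY1}. They prove Theorem \ref{A} from the double cover formula on a quotient family \cite[Proposition 4.1]{CY1}, and they split the Hodge bundle on the nonvarying strata other than the even spin components \cite[Theorem 4.6]{CY1}. The splitting for $(6)^{even}$, $(8)^{even}$ and $(4,2)^{even}$, which we obtain at no extra cost, is not asserted in \cite{YZ} or \cite{CY1}.

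Our proof rests on two observations.
\begin{enumerate}
\item At a zero of order $m$, the coordinate $z$ with $\omega=d(z^{m+1})$ is determined by the line $\mathbb C\omega$ up to a scalar. So for a differential $\eta$, \emph{every} Laurent coefficient of $\eta/\omega$ takes values in a line bundle on $C$ of known degree. It suffices to find $g$ coefficients that determine $\eta$ on each fiber.
\item If a function $h$ has poles only at the zeros of $\omega$, then no form $h^n\omega$ can have a simple pole as its only pole. This rules out most unwanted functions by divisibility alone, whatever the components of the fiber are.
\end{enumerate}
We need no higher direct images, Clifford's theorem, divisors on moduli spaces, quotient family, or decomposition of the variation of Hodge structures. The only fact that we use about singular fibers is the standard formula \eqref{canonical}, which is also the starting point of \cite{YZ}.

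Several ingredients are known. Flat coordinates are classical; see for example \cite[\S5.2]{KZ03}. For one zero, the second observation is the familiar fact that $2g-1$ is a gap. Chen and Yu \cite{CY2} also study the rings of such functions in these strata, through Gorenstein singularities. The use of divisors $A$ with $h^0(A)=1$, and most of our choices of $A$, come from \cite{CM12,YZ}. The proof of Lemma \ref{parity} is Mumford's argument \cite{Mu}, extended to singular curves by Harris \cite{Ha}. The cases of Lemma \ref{open} that we need are due to Chen and M\"oller \cite[\S3.3]{CM12}; we prove it by residues.

Section 2 recalls the background, and Section 3 develops the two observations. Sections 4 and 5 deduce the theorems.

\section{Background}
\subsection{Moduli spaces}
The stratum $\OM_g(m_1,\dots,m_k)$ consists of pairs $(X,\omega)$ with $\operatorname{div}\omega=\sum m_ip_i$, where the $p_i$ are distinct. We name its components as in \cite{KZ03}. The hyperelliptic components of $\OM_g(2g-2)$ and $\OM_g(g-1,g-1)$ are defined by the existence of a function with polar divisor $2p_1$ and $p_1+p_2$, respectively. If all $m_i$ are even, put $\Theta=\sum\frac{m_i}2p_i$. The remaining components are then called odd or even according to the parity of $h^0(\Theta)$.

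In a hyperelliptic locus, $X$ is a double cover of $\mathbb P^1$ and $\omega^2$ is the pullback of a quadratic differential with singularities of orders $d_j\geq-1$, where $\sum d_j=-4$. An odd $d_j>0$ gives one zero of $\omega$, of order $d_j+1$, fixed by the involution. An even $d_j>0$ gives two conjugate zeros of order $d_j/2$. There are no other zeros.

\subsection{Teichm\"uller curves}
We use the following standard description; see \cite{Mo} and \cite[\S\S3--4]{CM12}. After passing to a finite cover and compactifying, a Teichm\"uller curve in $\OM_g(m_1,\dots,m_k)$ becomes a smooth connected projective curve $C$ with a semistable family $f:S\to C$. The zeros form disjoint sections $D_1,\dots,D_k$ that avoid the nodes. A local generator $\omega$ of $\cL$, viewed as a section of $\omega_{S/C}$, has divisor exactly $\sum m_iD_i$, so that
\begin{equation}\label{canonical}
\omega_{S/C}\simeq f^*\cL\otimes\cO\Big(\sum m_iD_i\Big).
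\end{equation}
Moreover $2\deg\cL=2g(C)-2+|\Delta|>0$, where $\Delta$ is the set of cusps.

On a fiber $X_t$ write $p_i=D_i\cap X_t$. By \eqref{canonical},
$$F:=f_*\cO\Big(\sum m_iD_i\Big)\simeq\cL^{-1}\otimes f_*\omega_{S/C}$$
is a vector bundle of rank $g$, with fiber $F_t=H^0(X_t,\sum m_ip_i)$ at every $t\in C$. As $X_t$ is reduced and connected, a function on it without poles is constant.

\subsection{Lyapunov exponents}
By \cite{KZ97,BM}, the sum of the $g$ nonnegative Lyapunov exponents is
$$L(C)=\frac{\deg f_*\omega_{S/C}}{\deg\cL}=w_1+\dots+w_g.$$
We use this only to read off $L(C)$ from the theorems.

\subsection{Vector bundles on curves}
The Harder--Narasimhan filtration of a direct sum of line bundles is obtained by sorting the summands by decreasing degree and grouping those of equal degree. Its slopes are the degrees of the summands. Sorting without grouping gives the full flag used in \cite{YZ} to define the $w_i$. Since $C$ is projective, we may work with holomorphic bundle maps.

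\section{Flat coordinates and residues}
\subsection{Laurent coefficients and the Splitting Lemma}
Fix a generator $\omega$ of $\cL$ over a small disc in $C$ with coordinate $t$. Near $D_i$, the fiberwise primitive $\int_{p_i}\omega$ vanishes to order exactly $m_i+1$ along $D_i$. An $(m_i+1)$-st root $z_i$ of it is therefore a coordinate on the fibers, holomorphic in $t$, with
$$\omega=d(z_i^{m_i+1}).$$
We call $z_i$ a \emph{flat coordinate}. Any other choice replaces $(z_i,\omega)$ by $(\lambda z_i,\lambda^{m_i+1}\omega)$, where $\lambda$ is a unit that depends only on $t$.

Let $N_i$ be the normal bundle of $D_i$, viewed on $C$, with local frame $\partial_i=\partial/\partial z_i$. The tensor $\omega\otimes\partial_i^{\otimes(m_i+1)}$ is independent of the choices. It trivializes $\cL\otimes N_i^{m_i+1}$, so
\begin{equation}\label{degree}
\deg N_i=-\frac{\deg\cL}{m_i+1}.
\end{equation}
Expand $h\in F_t$ at $p_i$ as
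$$h=\sum_{e\leq m_i}c_{i,e}(h)\,z_i^{-e}.$$
Replacing $z_i$ by $\lambda z_i$ multiplies $c_{i,e}$ by $\lambda^e$ and $\partial_i$ by $\lambda^{-1}$. Hence $h\mapsto c_{i,e}(h)\partial_i^{\otimes e}$ is a bundle map defined on all of $C$, which we write as
$$c_{i,e}:F\longrightarrow N_i^{e}.$$

\begin{Lemma}[Splitting Lemma]\label{split}
Let $J$ be a set of $g-1$ pairs $(i,e)$ with $1\leq e\leq m_i$. Suppose that, for every $t$, each $h\in F_t$ with $c_{i,e}(h)=0$ for all $(i,e)\in J$ is constant. Then
$$f_*\omega_{S/C}\simeq\cL\oplus\bigoplus_{(i,e)\in J}\cL\otimes N_i^e,$$
and the Weierstrass exponents are $1$ and the numbers $1-\frac e{m_i+1}$ for $(i,e)\in J$.
\end{Lemma}
\begin{proof}
Together with the constant term $c_{1,0}$, these coefficients give a map $F\to\cO_C\oplus\bigoplus_JN_i^e$ of bundles of rank $g$. It is injective on every fiber, hence an isomorphism. Tensor with $\cL$ and use \eqref{degree}.
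\end{proof}

Taking $J=\{(i,e):a_i<e\leq m_i\}$ gives the following special case.

\begin{Corollary}\label{divisor}
Let $A=\sum a_ip_i$ have degree $g-1$, with $0\leq a_i\leq m_i$. If $h^0(A)=1$ on every fiber, then $f_*\omega_{S/C}$ is a direct sum of line bundles, and the Weierstrass exponents are $1$ and the numbers $\frac j{m_i+1}$ for $1\leq i\leq k$ and $1\leq j\leq m_i-a_i$.
\end{Corollary}

\begin{Remark}
Lemma \ref{split} also recovers the filtration itself: its nonzero terms are the bundles $\cL\otimes F^s$, where
$$F^s=f_*\cO\Big(\sum\lfloor s(m_i+1)\rfloor D_i\Big),\qquad0\leq s<1.$$
Indeed, $F^s$ is the common kernel of the $c_{i,e}$ with $e>s(m_i+1)$. Those indexed by $J$ cut out the sum of the summands of $F$ of degree at least $-s\deg\cL$. The others vanish on this sum, because their targets have smaller degree.
\end{Remark}

\subsection{The Residue Lemma}
Let $X$ be any fiber. From now on, a \emph{function} on $X$ means a regular function on $X\setminus\{p_1,\dots,p_k\}$, with poles allowed at the $p_i$. Its \emph{type} $(e_1,\dots,e_k)$ is the list of its pole orders, with $e_i=0$ where there is no pole. Write $\Res$ for the sum of the residues at the $p_i$. For every function $h$, the residues of $h\omega$ on the two branches of a node cancel. Summing the residue theorem over the components of the normalization of $X$ gives
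\begin{equation}\label{res}
\Res(h\omega)=0.
\end{equation}
Call a type \emph{forbidden} if $e_i=m_i+1$ for one $i$ and $e_j\leq m_j$ for all $j\neq i$.

\begin{Lemma}[Residue Lemma]\label{residue}
The following hold on every fiber.
\begin{enumerate}
\item No function has a forbidden type.
\item If the numbers $(m_i+1)/e$, for $1\leq i\leq k$ and $1\leq e\leq a_i$, are pairwise distinct integers, then $h^0(\sum a_ip_i)=1$. In particular $h^0(p_i)=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Otherwise exactly one of the residues in \eqref{res} would be nonzero.

(2) Suppose that $h\in H^0(\sum a_ip_i)$ is nonconstant, of type $(e_1,\dots,e_k)$. Let $n$ be the least of the integers $(m_i+1)/e_i$ with $e_i>0$. The minimum is attained only once, so $h^n$ has a forbidden type.
\end{proof}

\subsection{Components of strata and singular fibers}
For disconnected strata, we need to know that the invariants distinguishing the components persist on singular fibers. Both facts follow from \eqref{res}, because in flat coordinates $\omega$ does not depend on $t$.

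\begin{Lemma}\label{parity}
If all $m_i$ are even, then $h^0(\Theta)$ has the same parity on all fibers.
\end{Lemma}
\begin{proof}
Work over a small disc in $C$. Let $W$ be the space of polar parts with basis $z_i^{-e}$, where $1\leq i\leq k$ and $1\leq e\leq m_i$. It has dimension $2g-2$. For germs $u,v$ with such poles, $\Res(uv\omega)$ depends only on the polar parts. This defines a symmetric form on $W$, independent of $t$. It pairs $z_i^{-e}$ with $z_i^{-(m_i+1-e)}$, so it is nondegenerate.

The span $\Lambda$ of the $z_i^{-e}$ with $e\leq m_i/2$ is isotropic of dimension $g-1$. By \eqref{res}, so is $F_t/\mathbb C\subset W$, which varies continuously with $t$. Their intersection is $H^0(X_t,\Theta)/\mathbb C$. In a nondegenerate complex quadratic space of even dimension, the dimension of the intersection of two maximal isotropic subspaces is locally constant modulo $2$ \cite[Chapter 6, \S1]{GH}. The lemma follows, since $C$ is connected.
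\end{proof}

\begin{Lemma}\label{open}
Let $P=2p_1$ in $\OM_g(2g-2)$, and let $P=p_1+p_2$ in $\OM_g(g-1,g-1)$. If some fiber carries a function with polar divisor $P$, then $C$ lies in the hyperelliptic component.
\end{Lemma}
\begin{proof}
Let $x$ be such a function on $X_0$. Then $1/x$ makes a small neighborhood $U\subset X_0$ of the support of $P$ a double cover of a disc. Let $\sigma$ be the covering involution. For a holomorphic one-form $\alpha$ on $U$, the numbers $\Res(x^n\alpha)$, $n\geq1$, are the Taylor coefficients of its trace on the disc. The trace pulls back to $\alpha+\sigma^*\alpha$, so
\begin{equation}\label{trace}
\Res(x^n\alpha)=0\ \text{ for all }n\geq1\quad\Longrightarrow\quad\sigma^*\alpha=-\alpha.
\end{equation}
In particular $\sigma^*\omega=-\omega$, by \eqref{res}. Use flat coordinates to identify $U$ with an open subset of each nearby fiber. This identification preserves $\omega$.

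Let $h$ be a local section of $F$ with $h_0=x$. We claim that $h$ is $\sigma$-invariant on $U$. If not, write $h-\sigma^*h=t^rv$ with $v_0\neq0$. By \eqref{res} and its pullback under $\sigma$,
$$\Res\big((h^{n+1}-(\sigma^*h)^{n+1})\,\omega\big)=0.$$
Dividing by $t^r$ and setting $t=0$ gives $(n+1)\Res(x^nv_0\omega)=0$ for all $n\geq1$. But $t^rv\omega=h\omega+\sigma^*(h\omega)$, so the nonzero form $v_0\omega$ is holomorphic and $\sigma$-invariant. This contradicts \eqref{trace} and proves the claim.

The claim also applies to $h+th'$, for any local section $h'$ of $F$. So all elements of $F_t$ are $\sigma$-invariant on $U$, for small $t$. The invariant polar parts bounded by $(g-1)P$ are spanned by those of $x,\dots,x^{g-1}$. Since $\dim F_t/\mathbb C=g-1$, they all occur in $F_t$. Hence the nearby smooth fibers carry a function with polar divisor $P$.
\end{proof}

\section{Weierstrass exponents for one section}\label{sec:one}
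Let $C$ lie in $\OM_g(2g-2)$ and write $p=p_1$. A \emph{gap} of a fiber is a positive integer that is not the pole order of a function. By Lemma \ref{residue}, $2g-1$ is a gap, and hence so is each of its divisors. By Riemann--Roch and duality, $h^0(np)=n+1-g$ for $n\geq2g-1$. So every fiber has exactly $g$ gaps, the largest being $2g-1$.

\begin{proof}[Proof of Theorem \ref{B}]
In the hyperelliptic component, $h^0(2p)\geq2$ on every fiber by semicontinuity. As $1$ is a gap, $2$ is not. Thus no gap is even, and the gaps are $1,3,\dots,2g-1$.

In the other cases $3\leq g\leq5$. The numbers $1,\dots,g-2$ are gaps on every fiber: for $2$ this is Lemma \ref{open}, and $3$ is needed only when $2g-1=9$. So $h^0((g-1)p)$ is $1$ or $2$, and Lemma \ref{parity} says which. In the odd case, $g-1$ is a gap. In the even case it is not, and then $g$ is a gap because $(g-1)+g=2g-1$. In both cases we have found all $g$ gaps.

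Let $J$ consist of the $g-1$ pairs $(1,e)$ with $e$ a nongap in $[1,2g-2]$. The leading coefficient of a nonconstant $h\in F_t$ is indexed by $J$, so Lemma \ref{split} applies. The exponents are the numbers $(2g-1-e)/(2g-1)$, for $e=0$ and for $(1,e)\in J$. These $g$ numerators are gaps, since $2g-1$ is not a sum of two pole orders. Hence they are all the gaps.
\end{proof}

\section{Weierstrass exponents for several sections}
\subsection{Hyperelliptic loci}\label{sec:hyp}
This case uses only the Splitting Lemma.

\begin{proof}[Proof of Theorem \ref{A}]
On a smooth fiber, the hyperelliptic involution $\iota$ acts by $-1$ on holomorphic one-forms. So it fixes each $h\in F_t$, which is a quotient of two such forms. It also takes flat coordinates to flat coordinates, up to roots of unity. At a fixed zero it is a nontrivial involution, so it is $z_i\mapsto-z_i$. Therefore
$$\begin{array}{ll}
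c_{i,e}(h)=0\ \text{ for odd }e,&\text{if }\iota(p_i)=p_i,\\[2pt]
|c_{i,e}(h)|=|c_{i',e}(h)|\ \text{ for all }e,&\text{if }\iota(p_i)=p_{i'}.
\end{array}$$
The permutation of the zeros is the same on all smooth fibers, and by continuity the same relations hold on singular fibers.

Let $J$ consist of the $(i,e)$ with $e$ even at each fixed zero, and of all $(i,e)$ at one zero of each conjugate pair, always with $1\leq e\leq m_i$. Then $|J|=\frac12\sum m_i=g-1$. By the relations, an element of $F_t$ whose coefficients in $J$ vanish has no poles. So Lemma \ref{split} applies.

For a fixed zero, put $e=2l$ and $m_i=d_j+1$. For a conjugate pair, put $e=l$ and $m_i=d_j/2$. Either way, $1-\frac e{m_i+1}=1-\frac{2l}{d_j+2}$, and $l$ ranges over $0<2l\leq d_j+1$.
\end{proof}

\begin{Corollary}[\cite{EKZ}]
In a hyperelliptic locus, $L(C)=\frac14\sum_{d_j\ \mathrm{odd}}\frac1{d_j+2}$.
\end{Corollary}
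\begin{proof}
The exponents belonging to $d_j$ add up to $\frac{d_j}4$ if $d_j$ is even, and to $\frac{d_j}4+\frac1{4(d_j+2)}$ if $d_j\geq-1$ is odd. Now use $\sum d_j=-4$.
\end{proof}

\subsection{The genus 3 case}\label{sec:g3}
We turn to Theorem \ref{C}. For each row of Table \ref{tab} except $(4,2)^{even}$, we show that the listed divisor $A$ has $h^0(A)=1$ on an arbitrary fiber. Corollary \ref{divisor} then gives the splitting and the exponents. In an odd component we take $A=\Theta$, so by Lemma \ref{parity} it is enough to show $h^0(A)\leq2$.

\begin{table}[ht]
\caption{Weierstrass exponents in low genus; always $w_1=1$.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|c|}
\hline
$g$&component&$A$&$w_2,\dots,w_g$&$L(C)$\\
\hline
3&$(3,1)$&$2p_1$&$1/2,\ 1/4$&$7/4$\\
&$(2,1,1)$&$p_1+p_2$&$1/2,\ 1/3$&$11/6$\\
&$(2,2)^{odd}$&$p_1+p_2$&$1/3,\ 1/3$&$5/3$\\
\hline
4&$(5,1)$&$3p_1$&$1/2,\ 1/3,\ 1/6$&$2$\\
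&$(3,2,1)$&$p_1+p_2+p_3$&$1/2,\ 1/3,\ 1/4$&$25/12$\\
&$(3,3)^{non\text{-}hyp}$&$2p_1+p_2$&$1/2,\ 1/4,\ 1/4$&$2$\\
&$(2,2,2)^{odd}$&$p_1+p_2+p_3$&$1/3,\ 1/3,\ 1/3$&$2$\\
&$(4,2)^{odd}$&$2p_1+p_2$&$2/5,\ 1/3,\ 1/5$&$29/15$\\
&$(4,2)^{even}$&--&$3/5,\ 1/3,\ 1/5$&$32/15$\\
\hline
5&$(5,3)$&$3p_1+p_2$&$1/2,\ 1/3,\ 1/4,\ 1/6$&$9/4$\\
&$(6,2)^{odd}$&$3p_1+p_2$&$3/7,\ 1/3,\ 2/7,\ 1/7$&$46/21$\\
\hline
\end{tabular}
\end{table}

For $(3,1)$ and $(2,1,1)$, Lemma \ref{residue}(2) applies to $A$. The integers in question are $4,2$ and $3,2$, respectively.

For $(2,2)^{odd}$, we have $h^0(A)\leq h^0(p_1)+1=2$.

\subsection{The genus 4 case}
For $(5,1)$ and $(3,2,1)$, Lemma \ref{residue}(2) applies to $A$, with the integers $6,3,2$ and $4,3,2$, respectively.

For $(3,3)^{non\text{-}hyp}$, let $h\in H^0(A)$. It has no double pole at $p_1$, since $h^2$ would have the forbidden type $(4,\leq2)$. Lemma \ref{open} excludes the type $(1,1)$. As $h^0(p_i)=1$, the function $h$ is constant.

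For $(2,2,2)^{odd}$, suppose $h^0(A)\geq3$. Then $h^0(p_1+p_2)$ and $h^0(p_1+p_3)$ are at least $2$. As $h^0(p_i)=1$, there are functions $u$ and $v$ of types $(1,1,0)$ and $(1,0,1)$. But then $u^2v$ has the forbidden type $(3,\leq2,\leq1)$.

For $(4,2)$, Lemma \ref{residue}(2) with the integers $5,3$ gives $h^0(p_1+p_2)=1$. Hence $h^0(2p_1+p_2)\leq2$, which settles the odd component.

In the even component, Lemma \ref{parity} gives $h^0(2p_1+p_2)=2$, so there is a function $u$ of type $(2,\leq1)$. Take $J=\{(1,2),(1,4),(2,2)\}$. If these coefficients of $h\in F_t$ vanish, then either $h\in H^0(p_1+p_2)=\mathbb C$, or $h$ has type $(3,\leq1)$. In the second case $uh$ would have the forbidden type $(5,\leq2)$. So Lemma \ref{split} applies and gives the exponents $1,\frac35,\frac13,\frac15$.

\subsection{The genus 5 case}\label{sec:g5}
For $(5,3)$, Lemma \ref{residue}(2) applies to $A$, with the integers $6,3,2,4$.

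For $(6,2)^{odd}$, the same lemma with the integers $7,3$ gives $h^0(p_1+p_2)=1$. If $h^0(A)\geq3$, there are therefore functions $u$ and $v$ of types $(2,\leq1)$ and $(3,\leq1)$. If $u$ has type $(2,1)$, then $u^3$ has type $(6,3)$. If $u$ has type $(2,0)$, then $u^2v$ has type $(7,\leq1)$. Both are forbidden, so $h^0(A)\leq2$.

This completes the proof of Theorem \ref{C}.\qed

\end{document}
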